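\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\card}{\operatorname{Card}}
\newcommand{\norm}[1]{\Vert#1\Vert}

\begin{document}

\title[BCP on graded groups: a short proof]{Besicovitch Covering Property on graded groups: a short proof of the theorem of Le~Donne and Rigot}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Le Donne and Rigot proved that a graded group carries a continuous homogeneous quasi-distance with the Besicovitch Covering Property exactly when distinct layers of its grading commute. We give a short and self-contained proof. When the layers commute, we write down an explicit quasi-distance $d$, which is a distance if the group is homogeneous, and we split the group into finitely many pieces on each of which $d(p,q)\leq \max\{d(0,p),d(0,q)\}$. When two layers fail to commute, we obtain arbitrarily large families of Besicovitch balls by maximizing a product of two coordinates on a part of the unit ball. This second argument does not use the continuity of the quasi-distance, so that continuity can be omitted from the theorem.
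\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction} \label{sect:intro}

The covering theorem of Besicovitch \cite{Besicovitch} selects, from a family of Euclidean balls, a subfamily of bounded overlap that still covers all the centers. No ball has to be enlarged, and for this reason the theorem can be used to differentiate arbitrary Radon measures. Graded groups have translations and dilations, as Euclidean spaces do, and one may ask which of them have a compatible distance for which the same theorem is true. E.~Le Donne and S.~Rigot answered this question in \cite{LDR-graded}. The purpose of this paper is to give a short proof of their result.

We begin with the terminology. A \emph{quasi-distance} on a set $X$ is a symmetric function $d:X\times X\to[0,+\infty)$ that vanishes exactly on the diagonal and satisfies $d(p,q)\leq C(d(p,p')+d(p',q))$ for a fixed $C\geq 1$ and all $p,p',q\in X$. Balls are the sets $B_d(p,r):=\{q\in X;\; d(p,q)\leq r\}$ with $r>0$. The \emph{Besicovitch Covering Property} (BCP) asks for an integer $N$ as follows: whenever $A\subset X$ is bounded and a family of balls contains a ball centered at each point of $A$, some at most countable subfamily covers $A$ and covers no point of $X$ more than $N$ times.

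A \emph{graded group} is a connected and simply connected Lie group $G$ together with a decomposition $\g=\oplus_{t>0}V_t$ of its Lie algebra into \emph{layers}, indexed by positive real numbers, such that $[V_t,V_s]\subset V_{t+s}$. For $\lambda>0$, the \emph{dilation} $\delta_\lambda$ is the automorphism of $G$ whose differential multiplies $V_t$ by $\lambda^t$. A quasi-distance $d$ on $G$ is \emph{homogeneous} if it is left-invariant and $d(\delta_\lambda(p),\delta_\lambda(q))=\lambda\, d(p,q)$ for all $p,q\in G$ and $\lambda>0$. The group is called \emph{homogeneous} if $V_t=\{0\}$ for $t<1$, and \emph{stratified} if $V_1$ generates $\g$.

\begin{definition}[{\cite[Definition~1.1]{LDR-graded}}]
A graded group has \emph{commuting different layers} if $[V_t,V_s]=\{0\}$ whenever $t\neq s$.
\end{definition}

We prove the following statements.

\begin{theorem} \label{thm:main}
For a graded group $G$, the following are equivalent.
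\begin{itemize}
\item[(i)] $G$ has commuting different layers.
\item[(ii)] Some continuous homogeneous quasi-distance on $G$ satisfies BCP.
\item[(iii)] Some homogeneous quasi-distance on $G$ satisfies BCP.
\end{itemize}
\end{theorem}

\begin{corollary} \label{cor:homogeneous}
A homogeneous group carries a homogeneous distance satisfying BCP exactly when it has commuting different layers.
\end{corollary}

\begin{corollary} \label{cor:stratified}
A stratified group carries a homogeneous distance satisfying BCP exactly when its step is at most $2$.
\end{corollary}

The equivalence of (i) and (ii) and the two corollaries are Theorem~1.2 and Corollaries~1.3 and~1.4 of \cite{LDR-graded}, where their consequences for the differentiation of measures can also be found. The implication from (iii) to (i), with no continuity assumption, is a by-product of our proof and appears to be new.

Let us recall some earlier work. In the Heisenberg groups, BCP fails for the Cygan--Kor\'anyi distance (\cite{Koranyi-Reimann}, \cite{Sawyer-Wheeden}) and for the Carnot--Carath\'eodory distance (\cite{Rigot}). It holds, by \cite{LDR-Heisenberg}, for the distances of Hebisch and Sikora \cite{Hebisch-Sikora}, whose unit ball is a Euclidean ball. The same distances fail BCP in step $3$ and higher (\cite{LDR-step3}). After \cite{LDR-graded}, Nicolussi Golo and Rigot \cite{Golo-Rigot} found by other methods large classes of distances with BCP on the first Heisenberg group. Recently Dobronravov \cite{Dobronravov} proved BCP for the parabolic norm $(|v|^2+|w|)^{1/2}$ on the Abelian group $\R^n\times\R$. For the general characterization, the only proof we know of is the original one.

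In \cite{LDR-graded}, the existence part starts with the Hebisch--Sikora distances on free-nilpotent groups of step $2$. It goes on to all stratified groups of step $2$ by submetries, and then to the general case by a direct product decomposition and Ramsey's theorem. We use instead the function
\[
F(v,w)=\max\{2|v|^2,\ |v|^2+|w|\},
\]
where $w$ is a single coordinate and $v$ collects the variables whose brackets contribute to $w$. A few lines show that $F(p^{-1}\cdot q)\leq\max\{F(p),F(q)\}$ whenever $p$ and $q$ lie in the same piece of a certain finite partition. Such an inequality is inherited by powers and by maxima, so the coordinates can be treated one at a time, and it gives BCP directly. The idea of sorting points by the direction of $v$ and by the size of $|w|/|v|^2$ is taken from \cite[Section~4.1]{LDR-graded}. The function $\sqrt F$ is a truncation of the parabolic norm above, and in the first Heisenberg group it falls under the results of \cite{Golo-Rigot}, see Section~\ref{subsect:heisenberg}.

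For the non-existence part we keep two ideas from \cite{LDR-graded}. One is to work in a subgroup that maps onto a Heisenberg group with a non-standard grading. The other is to build families of Besicovitch balls by induction, adding at each step a much larger ball that misses the previous centers. The difficulty is to find this ball. In \cite[Section~5.1]{LDR-graded} it is obtained by assuming the covering property and deducing, through eight lemmas, that the unit ball contains certain segments and avoids certain regions. We observe that, whatever the shape of the unit ball, a suitable center is given by maximizing the product $yz$ of two coordinates. The verification is a first order expansion.

Section~\ref{sect:prelim} fixes the notation. Section~\ref{sect:bcp} contains an obstruction to BCP and a sufficient condition for it. The existence part is proved in Section~\ref{sect:commuting} and the non-existence part in Section~\ref{sect:noncommuting}, at the end of which we deduce Theorem~\ref{thm:main} and its corollaries. Section~\ref{sect:final} contains two remarks. None of the results quoted above is used in the proofs.

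\section{Preliminaries on graded groups} \label{sect:prelim}

\subsection{Exponential coordinates}

Let $G$ be a graded group of dimension $n\geq 1$. Only finitely many layers are non-zero, so $\g$ is nilpotent. Consequently $\exp:\g\to G$ is a diffeomorphism and the Baker--Campbell--Hausdorff formula holds on all of $\g$, see \cite[Theorem~1.2.1]{Corwin-Greenleaf}. We identify $G$ with $\g$ through $\exp$. The identity is then $0$, the inverse of $p$ is $-p$, dilations are linear, and
\begin{equation} \label{e:bch}
p\cdot q=p+q+\tfrac12[p,q]+\cdots,
\end{equation}
where the dots stand for a finite linear combination of iterated brackets of $p$ and $q$ of length at least $3$. Topological notions always refer to the topology of the vector space $\g$. We fix a basis $(X_1,\dots,X_n)$ of $\g$ in which each $X_k$ belongs to a layer $V_{s_k}$.

\subsection{Homogeneous quasi-distances}

Given a homogeneous quasi-distance $d$ on $G$, we write $\norm{p}:=d(0,p)$. Thus $d(p,q)=\norm{p^{-1}\cdot q}$ and
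\[
\norm{-p}=\norm{p},\qquad \norm{\delta_\lambda(p)}=\lambda\norm{p},\qquad \norm{p\cdot q}\leq C(\norm{p}+\norm{q}).
\]
The next lemma is known, see \cite[Proposition~2.26]{LDR-graded}, and we recall the argument.

\begin{lemma} \label{lem:bounded}
For every homogeneous quasi-distance $d$ on $G$ and every $R>0$, the ball $B_d(0,R)$ is relatively compact.
\end{lemma}

\begin{proof}
Let $S$ be the unit sphere of a Euclidean norm on $\g$, and set $c:=\inf_{p\in S}\norm{p}$. Every non-zero point has the form $\delta_\lambda(p)$ with $p\in S$, and if it lies in $B_d(0,R)$ then $\lambda c\leq R$. So it suffices to show that $c>0$. This is clear when $d$ is continuous.

In general, the map $(a_1,\dots,a_n)\mapsto (a_1X_1)\cdots(a_nX_n)$ is a local diffeomorphism at $0$, and $\norm{a_kX_k}=|a_k|^{1/s_k}\norm{X_k}$. The quasi-triangle inequality therefore gives $\norm{q}\to0$ as $q\to0$. If $c=0$, there are points $p_j\in S$ that converge to some $p\in S$ and satisfy $\norm{p_j}\to0$. Then $\norm{p}\leq C(\norm{p_j}+\norm{p_j^{-1}\cdot p})\to0$, which is impossible since $p\neq0$.
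\end{proof}

\section{Besicovitch Covering Property} \label{sect:bcp}

In this section $d$ is a homogeneous quasi-distance on a graded group $G$.

\subsection{Families of Besicovitch balls} \label{subsect:families}

Suppose that $q_1,\dots,q_m\in G\setminus\{0\}$ satisfy
\begin{equation} \label{e:family}
d(q_i,q_j)>\max\{\norm{q_i},\norm{q_j}\}\qquad\text{for all } i\neq j.
\end{equation}
The balls $B_d(q_i,\norm{q_i})$ then form what is called a \emph{family of Besicovitch balls}: they have a common point, namely $0$, and none of them contains the center of another. All $m$ of them are needed to cover $\{q_1,\dots,q_m\}$. Hence BCP fails if such points exist for every $m$.

\subsection{A sufficient condition for BCP}

\begin{definition}[Partition property]
A non-negative function $F$ on a group has the \emph{partition property} if the group can be partitioned into finitely many pieces so that
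\[
F(p^{-1}\cdot q)\leq\max\{F(p),F(q)\}
\]
whenever $p$ and $q$ belong to the same piece.
\end{definition}

A Euclidean norm has this property, the pieces being narrow cones. The proof below is the classical selection argument for Euclidean balls, compare \cite[Theorem~2.7]{Mattila}.

\begin{proposition} \label{prop:partition-bcp}
If $d$ is continuous and $\norm{\cdot}$ has the partition property, then $(G,d)$ satisfies BCP.
\end{proposition}

\begin{proof}
Call a set \emph{$r$-separated} if $d(p,q)>r$ for any two distinct points $p,q$ in it. By Lemma~\ref{lem:bounded} and continuity, $B_d(0,R)$ is covered by a finite number $P(R)$ of sets of $d$-diameter at most $1$. Translating and dilating, we see that an $r$-separated subset of any ball of radius $Rr$ has at most $P(R)$ points.

Let $A$ be bounded, and let a ball $B_d(a,r(a))$ be given for each $a\in A$. If the radii are unbounded, one of these balls covers $A$. Otherwise we select balls $B_j=B_d(a_j,r_j)$, $j=1,2,\dots$, as follows. As long as $A_j:=A\setminus\bigcup_{i<j}B_i$ is not empty, we pick $a_j\in A_j$ with $r_j:=r(a_j)>\frac12\sup_{a\in A_j}r(a)$. Then
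\begin{equation} \label{e:greedy}
d(a_i,a_j)>r_i\quad\text{and}\quad r_j<2r_i\qquad\text{for } i<j.
\end{equation}
If some $a\in A$ were never covered, we would have $r_j>r(a)/2$ for all $j$, and the $a_j$ would form an infinite $r(a)/2$-separated subset of $A$. Hence the $B_j$ cover $A$.

Fix $o\in G$ and one piece of the partition. Let $J$ be the set of indices $j$ such that $o\in B_j$ and $o^{-1}\cdot a_j$ lies in this piece. Suppose that $J\neq\emptyset$ and let $i:=\min J$. For every other $j\in J$, the partition property gives
\[
r_i<d(a_i,a_j)\leq\max\{d(o,a_i),d(o,a_j)\}\leq\max\{r_i,r_j\}.
\]
So $r_i\leq r_j<2r_i$ for all $j\in J$. By \eqref{e:greedy}, the points $a_j$, $j\in J$, form an $r_i$-separated subset of $B_d(o,2r_i)$, and $\card J\leq P(2)$. Therefore BCP holds with $N$ equal to $P(2)$ times the number of pieces.
\end{proof}

\section{Graded groups with commuting different layers} \label{sect:commuting}

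This section contains the existence part of Theorem~\ref{thm:main}.

\begin{theorem} \label{thm:commuting}
If the graded group $G$ has commuting different layers, then it carries a continuous homogeneous quasi-distance that satisfies BCP and that is a distance when $G$ is homogeneous.
\end{theorem}

We first treat a model in which only one coordinate is affected by the bracket. We then apply the result to each coordinate of $G$.

\subsection{A model group} \label{subsect:model}

Let $E$ be a finite dimensional Euclidean space, possibly $\{0\}$, with norm $|\cdot|$. Let $\omega$ be a skew-symmetric bilinear form on $E$ such that
\begin{equation} \label{e:omega}
|\omega(v,v')|\leq|v|\,|v'|\qquad\text{for all } v,v'\in E.
\end{equation}
On $E\times\R$ we consider the group law
\[
(v,w)\cdot(v',w'):=(v+v',\ w+w'+\omega(v,v'))
\]
and the function
\[
F(v,w):=\max\{2|v|^2,\ |v|^2+|w|\}.
\]

\begin{lemma} \label{lem:model}
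The function $\sqrt F$ is subadditive, and $F$ has the partition property.
\end{lemma}

\begin{proof}
Let $p=(v,w)$ and $q=(v',w')$. Set $a:=\sqrt{F(p)}$ and $b:=\sqrt{F(q)}$, so that $\sqrt2\,|v|\leq a$ and $\sqrt2\,|v'|\leq b$. Then $2|v+v'|^2\leq(a+b)^2$ and
\[
|v+v'|^2+|w+w'+\omega(v,v')|\leq a^2+b^2+3|v|\,|v'|\leq(a+b)^2.
\]
Thus $\sqrt{F(p\cdot q)}\leq a+b$, which is the first claim.

By compactness of the unit sphere, $E$ can be partitioned into finitely many cones, in each of which any two non-zero vectors make an angle at most $\pi/6$. If $v$ and $v'$ lie in the same cone, then
\begin{equation} \label{e:cone}
|v'-v|^2+|\omega(v,v')|\leq|v|^2+|v'|^2-|v|\,|v'|\leq\mu:=\max\{|v|^2,|v'|^2\}.
\end{equation}
This is trivial if one of the vectors is $0$. Otherwise let $\theta$ be their angle. Replacing $v'$ by its component orthogonal to $v$ does not change $\omega(v,v')$, so $|\omega(v,v')|\leq|v|\,|v'|\sin\theta$. Now \eqref{e:cone} follows from $2\cos\theta-\sin\theta\geq\sqrt3-\frac12>1$.

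We sort the points $(v,w)$ into finitely many pieces according to three data: the cone containing $v$, whether $w\geq0$, and whether $|w|\leq|v|^2$. Let $p$ and $q$ be in the same piece. Since $F(p^{-1}\cdot q)=F(q^{-1}\cdot p)$, we may assume that $|w'|\leq|w|$, and then $|w'-w|=|w|-|w'|$. As $p^{-1}\cdot q=(v'-v,\ w'-w-\omega(v,v'))$, we get from \eqref{e:cone} that
\[
F(p^{-1}\cdot q)\leq\max\{2\mu,\ \mu+|w|-|w'|\}.
\]
The first term satisfies $2\mu\leq\max\{F(p),F(q)\}$. If $|w|\leq|v|^2$, the second term is at most $2\mu$. If not, then $|w'|>|v'|^2$ as well, and
\[
\mu+|w|-|w'|\leq|v|^2+|v'|^2+|w|-|w'|\leq|v|^2+|w|\leq F(p). \qedhere
\]
\end{proof}

\subsection{Arbitrary groups with commuting different layers}

\begin{proof}[Proof of Theorem~\ref{thm:commuting}]
The space $[\g,\g]$ is spanned by brackets $[X,Y]$ with $X$ and $Y$ in a common layer $V_t$. Such a bracket lies in $V_{2t}$, so it commutes with every layer other than $V_{2t}$. It commutes with $V_{2t}$ too, by the Jacobi identity, because $X$ and $Y$ do. Hence $[\g,\g]$ is central, and \eqref{e:bch} reads $p\cdot q=p+q+\frac12[p,q]$.

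Let $w_1,\dots,w_n$ be the coordinates in the basis $(X_1,\dots,X_n)$, and recall that $X_k\in V_{s_k}$. For each $k$, set
\[
\omega_k(p,q):=\tfrac12 w_k([p,q]),\qquad R_k:=\{p\in\g;\; \omega_k(p,\cdot)=0\},\qquad E_k:=\g/R_k,
\]
and let $v_k:\g\to E_k$ be the quotient map. The form $\omega_k$ descends to $E_k$, and we choose a Euclidean norm on $E_k$ large enough for \eqref{e:omega} to hold. Since $[\g,\g]\subset R_k$, the map $(v_k,w_k)$ is a group homomorphism from $G$ to the model group $E_k\times\R$. Therefore both conclusions of Lemma~\ref{lem:model} hold on $G$ for the function
\[
F_k(p):=\max\{2|v_k(p)|^2,\ |v_k(p)|^2+|w_k(p)|\},
\]
the pieces being the preimages of those of $E_k\times\R$. We define
\begin{equation} \label{e:norm}
\norm{p}:=\max_{1\leq k\leq n}F_k(p)^{1/s_k},\qquad d(p,q):=\norm{p^{-1}\cdot q}.
\end{equation}

The function $\norm{\cdot}$ is continuous and even. It vanishes only at $0$, because $F_k\geq|w_k|$. Since $[V_t,\g]\subset V_{2t}$, we have $V_t\subset R_k$ unless $t=s_k/2$. It follows that $v_k\circ\delta_\lambda=\lambda^{s_k/2}v_k$. As $w_k\circ\delta_\lambda=\lambda^{s_k}w_k$, we get $\norm{\delta_\lambda(p)}=\lambda\norm{p}$.

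Next, let $\tau:=\min\{1,s_1,\dots,s_n\}$. We claim that each $F_k^{\tau/s_k}$ is a power, with exponent in $(0,1]$, of a subadditive function, and so is subadditive. If $E_k\neq\{0\}$, then $V_{s_k/2}\neq\{0\}$, so $2\tau/s_k\leq1$ and we use the function $\sqrt{F_k}$. If $E_k=\{0\}$, then $w_k$ is a homomorphism to $\R$ and we use the function $F_k=|w_k|$. This proves the claim, and it follows that $d^\tau$ is a distance. Hence $d$ is a continuous homogeneous quasi-distance. If $G$ is homogeneous, then $\tau=1$ and $d$ is a distance.

Finally, take the common refinement of the $n$ partitions associated with $F_1,\dots,F_n$. If $p$ and $q$ lie in the same piece, then $F_k(p^{-1}\cdot q)^{1/s_k}\leq\max\{\norm{p},\norm{q}\}$ for every $k$. So $\norm{\cdot}$ has the partition property, and BCP holds by Proposition~\ref{prop:partition-bcp}.
\end{proof}

\section{Graded groups with two different layers not commuting} \label{sect:noncommuting}

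We turn to the non-existence part of Theorem~\ref{thm:main}.

\begin{theorem} \label{thm:noncommuting}
Let $G$ be a graded group in which $[V_t,V_s]\neq\{0\}$ for some $t<s$. Then every homogeneous quasi-distance $d$ on $G$, continuous or not, admits arbitrarily large families of Besicovitch balls. In particular, it does not satisfy BCP.
\end{theorem}

We fix $t<s$ and $d$ as in the statement. We introduce three coordinates on a subgroup, choose an extremal point, and conclude by induction.

\subsection{Non-standard Heisenberg coordinates}

Choose $X\in V_t$ and $Y\in V_s$ with $Z:=[X,Y]\neq0$. Let $I$ be the ideal $\oplus_{u>t+s}V_u$ and set
\[
H:=\R X\oplus\R Y\oplus\R Z\oplus I.
\]
For $p\in H$, let $x_p,y_p,z_p$ be the coefficients of $X,Y,Z$ in $p$. We have $[H,H]\subset\R Z\oplus I$ and $[H,[H,H]]\subset I$. By \eqref{e:bch}, $H$ is a subgroup of $G$, in which
\begin{equation} \label{e:heisenberg}
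x_{p\cdot q}=x_p+x_q,\qquad y_{p\cdot q}=y_p+y_q,\qquad z_{p\cdot q}=z_p+z_q+\tfrac12(x_py_q-y_px_q).
\end{equation}
The dilation $\delta_\lambda$ preserves $H$ and multiplies these three coordinates by $\lambda^t$, $\lambda^s$ and $\lambda^{t+s}$ respectively.

\subsection{An extremal point of the unit ball}

Set
\[
K:=\{q\in H;\; \norm{q}\leq1,\ x_q<0\},\qquad M:=\sup_{q\in K}y_qz_q.
\]
We have $M>0$, since $\delta_\lambda(-X+Y+Z)\in K$ for small $\lambda$. By Lemma~\ref{lem:bounded}, the closure $\overline K\subset H$ is compact. So $M$ is finite, and we can fix $p\in\overline K$ such that $y_pz_p=M$. Note that $y_p\neq0$. The set
\[
U:=\{g\in H;\; x_g\neq0,\ y_gz_g>M\}
\]
is open in $H$, and
\begin{equation} \label{e:outside}
\norm{g}>1\qquad\text{for all } g\in U.
\end{equation}
Indeed, if $x_g\neq0$ and $\norm{g}\leq1$, then $g$ or $-g$ belongs to $K$, and in both cases $y_gz_g\leq M$.

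\begin{lemma} \label{lem:extremal}
For every $q\in K$, we have $p^{-1}\cdot\delta_\lambda(q)\in U$ for all sufficiently small $\lambda>0$.
\end{lemma}

\begin{proof}
Let $g:=p^{-1}\cdot\delta_\lambda(q)$. By \eqref{e:heisenberg}, as $\lambda\to0$,
\[
x_g=-x_p+\lambda^tx_q,\qquad y_g=-y_p+O(\lambda^s),\qquad z_g=-z_p+\tfrac12\lambda^ty_px_q+O(\lambda^s).
\]
Since $x_q<0$, the coordinate $x_g$ vanishes for at most one value of $\lambda$, and
\[
y_gz_g=M+\tfrac12\,y_p^2\,|x_q|\,\lambda^t+O(\lambda^s).
\]
This exceeds $M$ for small $\lambda$, because $y_p\neq0$ and $t<s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noncommuting}]
By Section~\ref{subsect:families}, it suffices to find, for every $m$, points $q_1,\dots,q_m\in K$ that satisfy \eqref{e:family}. For $m=1$ any point of $K$ will do. Suppose that $q_1,\dots,q_m$ have been found. Lemma~\ref{lem:extremal} provides $\lambda\in(0,1)$ such that $p^{-1}\cdot\delta_\lambda(q_i)\in U$ for $i=1,\dots,m$. The points $q_i':=\delta_\lambda(q_i)$ still belong to $K$ and still satisfy \eqref{e:family}. Since $U$ is open in $H$ and $p\in\overline K$, there is $q'_{m+1}\in K$ so close to $p$ that $(q'_{m+1})^{-1}\cdot q_i'\in U$ for $i=1,\dots,m$. By \eqref{e:outside},
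\[
d(q'_{m+1},q_i')>1\geq\max\{\norm{q'_{m+1}},\norm{q_i'}\}\qquad\text{for } i=1,\dots,m.
\]
Hence $q_1',\dots,q'_{m+1}$ satisfy \eqref{e:family}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and of Corollaries~\ref{cor:homogeneous} and~\ref{cor:stratified}]
Theorem~\ref{thm:commuting} shows that (i) implies (ii). Clearly (ii) implies (iii), and Theorem~\ref{thm:noncommuting} shows that (iii) implies (i). The same two theorems give Corollary~\ref{cor:homogeneous}. A stratified group is homogeneous and satisfies $[V_1,V_2]=V_3$, so it has commuting different layers exactly when its step is at most $2$. This gives Corollary~\ref{cor:stratified}.
\end{proof}

\section{Final remarks} \label{sect:final}

\subsection{Self-similar quasi-distances}

In \cite[Theorem~5.2]{LDR-graded}, the non-existence part is proved more generally for continuous left-invariant quasi-distances that are only assumed to be one-homogeneous under a single dilation $\delta_\rho$, $0<\rho<1$. Our argument covers these as well. With $S$ as in the proof of Lemma~\ref{lem:bounded}, every non-zero point is the image under some $\delta_{\rho^k}$, $k\in\Z$, of a point of the compact set $\bigcup_{\rho\leq\lambda\leq1}\delta_\lambda(S)$. By continuity $\norm{\cdot}$ has a positive minimum on this set, so the unit ball is relatively compact. Section~\ref{sect:noncommuting} then applies word for word, with $\lambda$ restricted to the powers of $\rho$.

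\subsection{The first Heisenberg group} \label{subsect:heisenberg}

Consider $\R^3$ with the group law \eqref{e:heisenberg} and the dilations $(x,y,z)\mapsto(\lambda x,\lambda y,\lambda^2z)$. For the coordinate $z$ one can take $|v|^2=(x^2+y^2)/2$ in the construction of Section~\ref{sect:commuting}. The unit ball of the distance \eqref{e:norm} is then
\[
\left\{(x,y,z);\; x^2+y^2\leq1,\ |z|\leq1-\tfrac12(x^2+y^2)\right\}.
\]
For this particular distance, BCP also follows from \cite[Theorem~1.6]{Golo-Rigot}. It is not one of the Hebisch--Sikora distances. That those satisfy BCP on Heisenberg groups and on free-nilpotent groups of step $2$ is additional information, contained in \cite{LDR-Heisenberg} and \cite[Section~4.1]{LDR-graded}, which we have neither used nor reproved.

\end{document}
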